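\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Des}{\mathscr{D}}
\newcommand{\Rad}{\mathsf{Rad}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Span}{\mathsf{Span}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
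\newtheorem*{main}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[Descent Algebras of All Finite Coxeter Groups]{The Representation Type of the Descent Algebras of All Finite Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erdmann and Lim determined the representation type of the descent algebra of every irreducible finite Coxeter group other than $\E_8$. We determine it for every finite Coxeter group, irreducible or not, in every characteristic. In particular, type $\E_8$ is always wild. We show that the tame descent algebras have polynomial growth and decide which of them are domestic. We also prove the conjecture of Erdmann and Lim on the radical layers in type $\B$ in characteristic two. None of the new arguments uses a computer.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Drozd \cite{Dr}, a finite-dimensional algebra over an algebraically closed field has finite, tame or wild representation type. Tame algebras are divided further according to the number of one-parameter families needed to describe their indecomposable modules. The simplest are the domestic algebras, followed by the algebras of polynomial growth.

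This paper locates in this hierarchy the descent algebra $\Des_F(W)$ of a finite Coxeter group $W$, introduced by Solomon \cite{So}. Here $F$ is an algebraically closed field of characteristic $p$, and we write $p=\infty$ for characteristic zero. The radical and the simple modules are known from \cite{So} and from the work of Atkinson--Pfeiffer--van Willigenburg \cite{APW}. The Ext-quiver was found by Schocker \cite{Sc} in type $\A$ for $p=\infty$, and by Saliola \cite{Sa} in types $\A$ and $\B$ for $p\nmid|W|$. For $p=\infty$, Pfeiffer \cite{Pf} obtained presentations for all exceptional types, including $\E_8$, by computer.

The representation type in type $\A$ is due to Schocker \cite{Sc} for $p=\infty$ and to Erdmann--Lim \cite{EL1} for $p<\infty$. In \cite{EL2}, Erdmann and Lim treated the other irreducible types except $\E_8$, which was beyond their Magma computations. This case is still listed as open in Chen's recent paper on Tits algebras \cite{Ch}. Reducible groups are not covered by \cite{EL2} either. Their descent algebras are tensor products, and the representation type of a tensor product is not determined by the types of its factors.

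We settle all these cases. Write $\I_m$ $(m\geq3)$ for the dihedral group of order $2m$, so that $\A_2=\I_3$ and $\B_2=\I_4$. By convention, $\infty$ exceeds every integer and divides none. For $p\neq2$, let $W^\circ$ be obtained from $W$ by deleting all components $\A_1$ and all components $\I_m$ with $m$ even and $p\nmid m$. We single out four classes of irreducible groups:
\[
\begin{array}{c|l}
\cT&\text{$\I_m$ with $m$ odd and $p\nmid m$; also $\B_3$ if $p\geq5$}\\
\cN&\text{$\I_m$ with $m$ even and $p\mid m$; also $\B_3$ if $p=3$}\\
\cL&\text{$\I_m$ with $m$ odd and $p\mid m$}\\
\cP&\text{$\A_3$ and $\B_4$, provided that $p\geq5$.}
\end{array}
\]
A group has class $\cT\cN$ if it has exactly two components, one in $\cT$ and one in $\cN$, and similarly for other words.

\begin{main}[Classification for All Finite Coxeter Groups]
Let $W$ be a finite Coxeter group and $A=\Des_F(W)$.
\begin{enumerate}[(1)]
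\item Let $p=2$. Then $A$ is
\begin{enumerate}[(i)]
\item of finite type if $W$ is trivial, $\A_1$, or $\I_m$ with $m$ odd,
\item tame if $W$ is $\A_1\times\A_1$, or $\I_m$ with $m$ even,
\item wild otherwise, that is, whenever $W$ has rank at least $3$.
\end{enumerate}
\item Let $p\neq2$. Then $A$ is
\begin{enumerate}[(i)]
\item of finite type if $W^\circ$ is trivial, $\I_m$, $\A_3$, $\B_3$ or $\B_4$, if $p\geq5$ and $W^\circ=\A_4$, or if $W^\circ$ has class $\cT\cT$, $\cT\cN$, $\cT\cL$, $\cT\cP$ or $\cN\cP$,
\item tame if $W^\circ=\HH_3$, if $p\geq5$ and $W^\circ$ is $\D_4$ or $\FF_4$, or if $W^\circ$ has class $\cN\cN$, $\cP\cP$ or $\cT\cT\cT$,
\item wild otherwise.
\end{enumerate}
\item If $A$ is tame, then it has polynomial growth. It is non-domestic precisely when $p\geq5$ and $W^\circ$ is $\A_3\times\B_4$ or $\B_4\times\B_4$.
\end{enumerate}
\end{main}

The irreducible cases other than $\E_8$ are quoted from \cite{Sc,EL1,EL2}. For $\E_8$ we avoid idempotents and construct extensions between simple modules directly, using an identity for the structure constants which holds whenever $-1\in W$. The same description of the structure constants proves \cite[Conjecture 4.4]{EL2}; see Theorem \ref{T:layers}. For reducible groups we identify the blocks of the non-wild factors and study their tensor products. General classifications of tensor products by representation type are due to Leszczy\'nski and Skowro\'nski \cite{Le,LS1,LS2} and to Wang \cite{Wa}. We claim no novelty for the types of the individual products which occur, but we give arguments which do not require the lists in \cite{LS1,LS2}.

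Sections \ref{S:prelim} and \ref{S:descent} contain background on algebras and on descent algebras. Section \ref{S:ext} provides the information we need about Ext-quivers and blocks. Type $\E_8$, tensor products and reducible groups are treated in Sections \ref{S:E8}, \ref{S:tensor} and \ref{S:reducible}, respectively.

\section{Preliminaries}\label{S:prelim}

Algebras are finite-dimensional and basic over $F$, and modules are finite-dimensional left modules. Our general references are \cite{ASS,ARS}. We use the following algebras:
\[
\sT_n=F(1\to2\to\cdots\to n),\qquad \sV=F(1\leftarrow2\to3),\qquad \sN=F[\varepsilon]/(\varepsilon^2).
\]
Furthermore, $\sL$ is the algebra with radical square zero whose quiver consists of an arrow $a\to b$ and a loop at $a$.

\subsection{Ext-quiver}
The Ext-quiver $Q_A$ of $A$ has $\dim\Ext^1_A(M,M')$ arrows from a simple module $M$ to a simple module $M'$. Suppose that $M,M'$ afford the homomorphisms $\lambda,\lambda':A\to F$. Writing an extension in triangular form shows that $\Ext^1_A(M,M')$ is the space of linear maps $d:A\to F$ satisfying
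\begin{equation}\label{Eq:der}
d(xy)=\lambda'(x)d(y)+d(x)\lambda(y),
\end{equation}
modulo the multiples of $\lambda'-\lambda$.

The vertices of $Q_{A\otimes B}$ are the pairs $ik=(i,k)$ of vertices of $Q_A$ and $Q_B$. There is an arrow $ik\to jk$ for each arrow $i\to j$ of $Q_A$, and an arrow $ik\to il$ for each arrow $k\to l$ of $Q_B$ \cite[Lemma 1.3]{Le}.

\subsection{Representation type}
For us, tame algebras are not of finite type. A tame algebra $A$ has polynomial growth if the number of one-parameter families needed in dimension $d$ is bounded by a polynomial in $d$. It is domestic if there are finitely many $A$-$F[x]$-bimodules $M_i$, free of finite rank over $F[x]$, such that in each dimension almost all indecomposable modules have the form $M_i\otimes_{F[x]}U$.

The Kronecker algebra is tame and domestic. So is any local self-injective algebra whose quotient by its socle is $F[x,y]/(x,y)^2$, for instance $\sN\otimes\sN$.

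An algebra with a wild quotient is wild. In particular, if $A$ is wild then so is $A\otimes B$. Call a connected graph wild if it is neither Dynkin nor extended Dynkin. The path algebra of a quiver with wild underlying graph is wild. The separated quiver of $Q$ has vertices $i,i'$ for each vertex $i$ of $Q$, and an arrow $i\to j'$ for each arrow $i\to j$. The following criterion is standard; see \cite[\S2.3]{EL2}.

\begin{theorem}\label{T:separated}
If the separated quiver of $Q_A$ has a component whose underlying graph is wild, then $A$ is wild.
\end{theorem}

A branch vertex is a vertex of valency at least three. By inspection of the diagrams, a connected graph is wild in each of the following cases:
\begin{enumerate}[(G1)]
\item it properly contains an extended Dynkin diagram;
\item it has two branch vertices, one of which has two neighbours that are not leaves.
\end{enumerate}

\subsection{Coverings and quadratic forms}

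\begin{theorem}\label{T:cover}
Let $R\to A$ be a Galois covering with group $\Z$.
\begin{enumerate}[(i)]
\item \cite[3.3 and 3.6]{Ga} The algebra $A$ has finite type if and only if $R$ is locally representation-finite.
\item \cite[Proposition 2]{DS} If a finite convex subcategory of $R$ is wild, then $A$ is wild.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:cover}
If $\sN\otimes B$ has finite type, then so has $\sT_2\otimes B$. If $\sT_2\otimes B$ is wild, then so is $\sN\otimes B$.
\end{corollary}
\begin{proof}
Place $\varepsilon$ in degree one and $B$ in degree zero. In the associated covering of $\sN\otimes B$, two consecutive degrees form a convex subcategory isomorphic to $\sT_2\otimes B$.
\end{proof}

If $Q_A$ has no oriented cycle, the Tits form of $A$ is
\[q(x)=\sum_i x_i^2-\sum_{i\to j}x_ix_j+\sum_{i,j}r_{ij}x_ix_j,\]
where $r_{ij}$ counts the relations from $i$ to $j$ in a minimal set of relations. The next statement combines \cite[IX.4.5]{ASS}, which provides a preprojective component, with \cite[Theorem 3.3]{Bo}.

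\begin{theorem}\label{T:Bongartz}
Suppose that $Q_A$ has no oriented cycle and that the radical of each indecomposable projective module is indecomposable or zero. If $q(x)>0$ for all non-zero integer vectors $x\geq0$, then $A$ has finite type and $q$ takes the value $1$ on the dimension vector of every indecomposable module.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{AR}}]\label{T:AR}
Let $A$ have finite type, and let $\Gamma$ be the endomorphism algebra of the direct sum of its indecomposable modules. Then $\sT_2\otimes A$ has finite type if and only if $\Gamma$ has finite type.
\end{theorem}

\subsection{Derived tubular algebras}
An algebra $\Lambda$ is derived tubular if $D^b(\Lambda)$ is equivalent to the bounded derived category of coherent sheaves on a weighted projective line of tubular type. We identify its Grothendieck group with the group of dimension vectors, write $\langle-,-\rangle$ for the Euler form, and put $\chi(x)=\langle x,x\rangle$.

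\begin{theorem}\label{T:tubular}
Let $\Lambda$ be derived tubular.
\begin{enumerate}[(i)]
\item The form $\chi$ is positive semidefinite and $\chi^{-1}(0)$ is a subgroup of rank two. For every indecomposable object $G$, the form $\langle[G],-\rangle$ is non-zero on this subgroup.
\item Every non-zero $r\in\chi^{-1}(0)$ has a positive multiple which is the class of infinitely many indecomposable objects, distinct up to shift, lying in homogeneous tubes.
\item If $G$ is exceptional and $E$ is an indecomposable object in a homogeneous tube, then $\Hom(G,E[i])\neq0$ for at most one $i$.
\item If $\Lambda$ has infinite type, then it is tame of polynomial growth. It is then domestic if and only if no convex subcategory of $\Lambda$ is a tubular algebra.
\end{enumerate}
\end{theorem}

Parts (i)--(iii) belong to the classification of sheaves in \cite{GL,LM}. For (iii), note that if $G$ and $E$ are sheaves with $\Hom(G,E)\neq0\neq\Ext^1(G,E)$, then Serre duality forces them into the same tube, whereas a homogeneous tube contains no exceptional object. For (iv), the algebra $\Lambda$ is cycle-finite by \cite{AS}, so \cite[Theorems 4.3 and 5.1]{Sk} apply; see also \cite[\S3]{MPS}.

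\section{Descent Algebra}\label{S:descent}

\subsection{General theory}
Let $(W,S)$ be a finite Coxeter system. For $J\subseteq S$, let $X_J$ be the set of minimal length representatives of the cosets $wW_J$, and let $x_J=\sum_{w\in X_J}w$. The elements $x_J$ form a basis of $\Des_F(W)$, with $x_S=1$ and
\[
x_Jx_K=\sum_{L\subseteq K}a_{JKL}x_L,\qquad
a_{JKL}=|\{w\in X_J^{-1}\cap X_K: w^{-1}Jw\cap K=L\}|.
\]
Minimal coset representatives in a direct product are taken componentwise. Hence
\begin{equation}\label{Eq:tensor}
\Des_F(W_1\times W_2)\cong\Des_F(W_1)\otimes\Des_F(W_2).
\end{equation}

The integer $a_{JKK}$ is the number of fixed points on $W/W_J$ of a Coxeter element $c_K$ of $W_K$. The rule $\lambda_K(x_J)=a_{JKK}\cdot1_F$ defines a one-dimensional module $M_K$, which depends only on the conjugacy class of $K$. Counting fixed points modulo $p$ shows that $M_K\cong M_\emptyset$ if $c_K$ has order $p$. Also,
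\begin{equation}\label{Eq:empty}
xx_\emptyset=x_\emptyset x=\lambda_\emptyset(x)x_\emptyset\qquad(x\in\Des_F(W)).
\end{equation}

\begin{theorem}[\cite{So,APW}]\label{T:APW}\
\begin{enumerate}[(i)]
\item The radical of $\Des_F(W)$ is spanned by the differences $x_J-x_K$ with $J,K$ conjugate and the elements $x_L$ with $p\mid[N_W(W_L):W_L]$.
\item Every simple module is some $M_K$. Their number is the number of conjugacy classes of subsets $K$ with $p\nmid[N_W(W_K):W_K]$.
\item The Cartan matrix is obtained from the one in characteristic zero by adding together the rows, and then the columns, of those classes whose modules $M_K$ become isomorphic over $F$.
\end{enumerate}
\end{theorem}

We shall use the known classification in the following form.

\begin{theorem}[\cite{Sc,EL1,EL2}]\label{T:EL}
Let $W$ be irreducible and not of type $\E_8$, and let $A=\Des_F(W)$.
\begin{enumerate}[(i)]
\item For $p=2$, the algebra $A$ has finite type for $\A_1$ and for $\I_m$ with $m$ odd, is tame for $\I_m$ with $m$ even, and is wild otherwise.
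\item For $p\neq2$, it has finite type for $\A_1,\I_m,\A_3,\B_3,\B_4$ and, if $p\geq5$, for $\A_4$. It is tame for $\HH_3$ and, if $p\geq5$, for $\D_4$ and $\FF_4$. It is wild otherwise.
\end{enumerate}
The tame algebras in (i) are local and self-injective, with quotient $F[x,y]/(x,y)^2$ by the socle. For those in (ii), the only block of infinite type is the Kronecker algebra. In particular, all of them are domestic.
\end{theorem}

The last assertions are read off from \cite[Lemma 7.2 and Appendices A--C]{EL2}. For $\D_n$ with $n$ odd and $p=2$, one uses \cite[Corollary 3.14 and Theorem 5.1]{EL2}.

\subsection{Structure constants}
Let $W$ act on the Euclidean space with basis the simple roots $\alpha_s$. For $J\subseteq S$, choose $v_J$ such that $(v_J,\alpha_s)$ is zero for $s\in J$ and positive for $s\notin J$. The next lemma is a form of the well-known geometric description of the descent algebra; compare \cite{Bi}.

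\begin{lemma}\label{L:geom}
For $L\subseteq K$, the integer $a_{JKL}$ is the number of $u\in Wv_J$ such that $(u,\alpha_s)=0$ for $s\in L$ and $(u,\alpha_s)>0$ for $s\in K\setminus L$.
\end{lemma}
\begin{proof}
The stabiliser of $v_J$ is $W_J$. So the vectors $u=w^{-1}v_J$ with $w\in X_J^{-1}\cap X_K$ represent the $W_K$-orbits on $Wv_J$. For $s\in K$ the root $w\alpha_s$ is positive, whence $(u,\alpha_s)\geq0$. Each $W_K$-orbit contains exactly one vector satisfying these inequalities. Finally, the stabiliser of $u$ in $W_K$ is $w^{-1}W_Jw\cap W_K=W_{w^{-1}Jw\cap K}$. Thus, for $s\in K$, we have $(u,\alpha_s)=0$ if and only if $s\in w^{-1}Jw\cap K$.
\end{proof}

\begin{corollary}\label{C:half}
Suppose that $-1\in W$. If $s\in K$ and $L=K\setminus\{s\}$, then
\[a_{JLL}=a_{JKK}+2a_{JKL}.\]
\end{corollary}
\begin{proof}
Sort the $a_{JLL}$ vectors $u\in Wv_J$ fixed by $W_L$ according to the sign of $(u,\alpha_s)$. The map $u\mapsto-u$ exchanges the positive and the negative ones.
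\end{proof}

\section{The Ext-quivers of the Descent Algebras}\label{S:ext}

Throughout this section $A=\Des_F(W)$, and $X(m)=\Span\{x_J:|S\setminus J|\geq m\}$.

\subsection{Groups containing $-1$}
Bonnaf\'e and Pfeiffer \cite{BP} used a central longest element to bound the Loewy length when $p=\infty$. We use it to produce arrows in every characteristic. Part (i) below is the argument of \cite[Lemma 4.3]{EL2}, stated for general $W$.

\begin{proposition}\label{P:arrows}
Suppose that $-1\in W$.
\begin{enumerate}[(i)]
\item If $p=2$, then $A$ is local, $\Rad(A)=X(1)$ and $X(1)X(m)\subseteq X(m+1)$. In particular, $Q_A$ has at least $|S|$ loops.
\item If $p\neq2$, $|S\setminus L|=2$, and $k$ subsets of $S$ are conjugate to $L$, then
\[\dim\Ext^1_A(M_S,M_L)\geq k-1.\]
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By Corollary \ref{C:half}, every $\lambda_K$ equals $\lambda_S$, whose kernel is $X(1)$. So $a_{JKK}$ is even for $J\neq S$, which gives the inclusion. Finally, $\dim X(1)/X(2)=|S|$.

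(ii) Define linear forms $\xi_L$ and $a_{KL}$ on $A$ by
\[x=\sum_L\xi_L(x)x_L,\qquad xx_K=\sum_{L\subseteq K}a_{KL}(x)x_L.\]
Then $a_{KK}=\lambda_K$, $a_{SL}=\xi_L$ and $\xi_L(xy)=\sum_{K\supseteq L}a_{KL}(x)\xi_K(y)$. Let $K_1,K_2$ be the two sets strictly between $L$ and $S$. We obtain
\begin{align*}
\xi_{K_i}(xy)&=\lambda_{K_i}(x)\xi_{K_i}(y)+\xi_{K_i}(x)\lambda_S(y),\\
\xi_L(xy)&=\lambda_L(x)\xi_L(y)+\sum_{i=1}^2a_{K_iL}(x)\xi_{K_i}(y)+\xi_L(x)\lambda_S(y).
\end{align*}
Corollary \ref{C:half} says that $\lambda_{K_i}+2a_{K_iL}=\lambda_L$. Therefore
\[d_L=2\xi_L+\xi_{K_1}+\xi_{K_2}\]
satisfies $d_L(xy)=\lambda_L(x)d_L(y)+d_L(x)\lambda_S(y)$.

Conjugate subsets have the same $\lambda_L$, so we get $k$ solutions of the same equation \eqref{Eq:der}. They are linearly independent, since $d_L(x_{L'})=2\delta_{L,L'}$ when $|L|=|L'|$. Factoring out the multiples of $\lambda_L-\lambda_S$ lowers the dimension by at most one.
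\end{proof}

Part (ii) does not require $M_S\not\cong M_L$; if the two modules are isomorphic, the arrows are loops. To find conjugate subsets, recall that conjugation by the longest element of $W_K$ permutes $K$. It induces the non-trivial diagram automorphism on each component of type $\A_n$ $(n\geq2)$ or $\D_5$.

\begin{corollary}\label{C:double}
If $p\neq2$ and $W$ is $\HH_3$, $\D_4$ or $\FF_4$, then $Q_A$ has two parallel arrows.
\end{corollary}
\begin{proof}
These groups contain $-1$, and each has three conjugate subsets of size $|S|-2$. For $\HH_3$ take the singletons, and for $\D_4$ the subsets of type $\A_2$. For $\FF_4$, numbered along its diagram, take $\{1,3\}$, $\{1,4\}$ and $\{2,4\}$.
\end{proof}

\subsection{Type $\B$ in characteristic two}
In type $\B$ the bound in Proposition \ref{P:arrows}(i) is attained, as predicted in \cite[Conjecture 4.4]{EL2}. This result is not needed for the classification.

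\begin{theorem}\label{T:layers}
Let $p=2$ and $A=\Des_F(\B_n)$. Then $\Rad^m(A)=X(m)$ for all $m$. Hence $\Rad^m(A)/\Rad^{m+1}(A)$ has dimension $\binom nm$, and $Q_A$ has exactly $n$ loops.
\end{theorem}
\begin{proof}
We claim that
\begin{equation}\label{Eq:claim}
X(m+1)\subseteq X(1)X(m)+X(m+2).
\end{equation}
Together with Proposition \ref{P:arrows}(i), this gives $X(m+1)=X(1)X(m)$ by downward induction on $m$, and the theorem follows.

Identify $S$ with $\{0,\ldots,n-1\}$, where $(u,\alpha_0)=u_1$ and $(u,\alpha_i)=u_{i+1}-u_i$ for $u\in\mathbb R^n$. For $L\subseteq S$, let $c(L)$ be the least non-negative integer outside $L$. Given $L$ with $|S\setminus L|=m+1$, put
\[c=c(L),\quad K=L\cup\{c\},\quad c'=c(K),\quad k=c'-c,\quad J=S\setminus\{n-k\}.\]
We may take $Wv_J$ to be the set of vectors in $\{0,\pm1\}^n$ with exactly $k$ non-zero entries.

Let $0\leq s<c'$. By Lemma \ref{L:geom}, the coefficient of $x_{K\setminus\{s\}}$ in $x_Jx_K$ counts the vectors $u\in Wv_J$ which begin with $(0^s,1^{c'-s})$ and satisfy $u_t=u_{t+1}$ for all $t\in K$ with $t>c'$. Negating the last $n-c'$ entries is an involution on this set. Its only possible fixed point is $(0^s,1^{c'-s},0^{n-c'})$, which lies in $Wv_J$ exactly when $s=c$. So the coefficient is odd exactly when $s=c$.

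Every other $s\in K$ exceeds $c'$, and then $c(K\setminus\{s\})=c'>c$. Since $a_{JKK}$ is even,
\[x_Jx_K\in x_L+\Span\{x_{L'}:|L'|=|L|,\ c(L')>c(L)\}+X(m+2).\]
Now \eqref{Eq:claim} follows by downward induction on $c(L)$.
\end{proof}

\subsection{Descent algebras of small rank}
We next describe the algebras of finite type in Theorem \ref{T:EL}. Much of this is contained in \cite{Sc,EL1,EL2}. We include proofs because the orientations and relations matter in tensor products.

\begin{lemma}\label{L:dihedral}
The algebra $\Des_F(\A_1)$ is $\sN$ if $p=2$ and $F^2$ otherwise. For $A=\Des_F(\I_m)$ the following hold.
\begin{enumerate}[(i)]
\item If $p\neq2$ and $m$ is even, then $A\cong F^4$ for $p\nmid m$, and $A\cong F^2\times\sN$ for $p\mid m$.
\item If $p\neq2$ and $m$ is odd, then $A\cong F\times\sT_2$ for $p\nmid m$, and $A\cong\sL$ for $p\mid m$.
\item If $p=2$, then some vertex of $Q_A$ carries a loop and meets a further arrow.
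\end{enumerate}
\end{lemma}
\begin{proof}
For $\A_1$ the descent algebra is the group algebra. Let $W=\I_m$ and $S=\{s,t\}$. For even $m$, part (i) follows from Theorem \ref{T:APW}(i) and \eqref{Eq:empty}, and part (iii) from Proposition \ref{P:arrows}(i).

Let $m$ be odd. Then $x_{\{i\}}x_{\{j\}}=x_{\{j\}}+\frac{m-1}2x_\emptyset$ for $i,j\in S$. The radical is spanned by $r=x_{\{s\}}-x_{\{t\}}$ and, if $p\mid2m$, by $x_\emptyset$. Its square is zero. Since $xr=\lambda_{\{s\}}(x)r$ and $rx=\lambda_S(x)r$, the element $r$ gives an arrow $M_S\to M_{\{s\}}$. If $p\mid2m$, then $x_\emptyset$ gives a loop at $M_\emptyset$. This module is $M_S$ if $p\mid m$, and $M_{\{s\}}$ if $p=2$.
\end{proof}

\begin{lemma}\label{L:typeB}\
\begin{enumerate}[(i)]
\item If $p\geq5$, then $\Des_F(\B_3)\cong F^5\times\sT_2$ and $\Des_F(\B_4)\cong F^6\times\sV\times\sV^{\mathrm{op}}$.
\item If $p=3$, then $\Des_F(\B_3)\cong F^3\times\sT_2\times\sN$, and the Ext-quiver of $\Des_F(\B_4)$ contains the quiver of $\sV$ with a loop added at a sink.
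\end{enumerate}
\end{lemma}
\begin{proof}
For $\B_4$, see \cite[Lemma 4.6]{EL2}. For $\B_3$ and $p\geq5$, the algebra has dimension eight and seven simple modules. Proposition \ref{P:arrows}(ii), applied to the conjugate subsets $\{s_1\}$ and $\{s_2\}$, gives an arrow $M_S\to M_{\{s_1\}}$. For $p=3$ there are six simple modules, and $M_{\{s_1,s_2\}}\cong M_\emptyset$ because $s_1s_2$ has order three. By Theorem \ref{T:APW}(iii), the Cartan matrix is that of $F^3\times\sT_2\times\sN$, and this matrix determines the algebra.
\end{proof}

In type $\A_{n-1}$ we label subsets of $S$ by compositions of $n$, and their conjugacy classes by partitions. Consider the quivers
\[
Q_4:\ 4\to31\to211,\qquad Q_5:\ 221\leftarrow32\leftarrow5\to41\to311\to2111.
\]

\begin{lemma}\label{L:typeA}\
\begin{enumerate}[(i)]
\item If $p\geq5$, then $\Des_F(\A_3)\cong F^2\times\sT_3$, and $FQ_5$ is a quotient of $\Des_F(\A_4)$.
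\item If $p=3$, the Ext-quiver of $\Des_F(\A_3)$ contains $Q_4$ and a loop at $31$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A=\Des_F(\A_{n-1})$ with $n$ and $p$ as in the statement. In characteristic zero, the arrows of $Q_A$ correspond to splitting a part into two distinct parts \cite{Sc}. So $Q_A$ is $Q_n$ together with the isolated vertices $1^n$ and, for $n=4$, $22$. This quiver has $2^{n-1}$ paths, so $A$ is its path algebra.

Among the simple modules, the only identifications modulo $p$ are $M_{1^4}\cong M_{31}$ for $(n,p)=(4,3)$ and $M_{1^5}\cong M_5$ for $(n,p)=(5,5)$. Let $B$ be $A/Fx_\emptyset$, with the simple block $22$ removed if $n=4$. By Theorem \ref{T:APW}(iii) and \eqref{Eq:empty}, $B$ has the Cartan matrix of $FQ_n$. Thus $\Rad(B)$ has a basis of elements $b_\pi\in e_\mu Be_\nu$, one for each non-trivial path $\pi$ from $\nu$ to $\mu$. Sending each arrow $\alpha$ to $b_\alpha$ defines a homomorphism $FQ_n\to B$. It is an isomorphism provided that no maximal path is sent to zero.

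We check this with the multiplication rule of \cite{GR}: the product $x_\alpha x_\beta$ is the sum of $x_\gamma$ over the non-negative integer matrices with column sums $\alpha$ and row sums $\beta$, where $\gamma$ lists the non-zero entries row by row. For the radical element $y=x_{(n-1,1)}-x_{(1,n-1)}$ it gives
\[
y^{n-2}=\begin{cases}x_{211}-2x_{121}+x_{112}&(n=4),\\ x_{2111}-3x_{1211}+3x_{1121}-x_{1112}&(n=5).\end{cases}
\]
So $\Rad^{n-2}(B)\neq0$, and the unique path of length $n-2$ survives. For $n=5$ we also have
\[z=(x_{212}-x_{122})(x_{32}-x_{23})=2x_{212}-x_{122}-x_{221}\in\Rad^2(A).\]
Since $xx_K\equiv\lambda_K(x)x_K$ modulo terms indexed by smaller subsets, we have $e_{221}z\equiv z$ modulo $X(3)$. Hence $e_{221}\Rad^2(B)\neq0$, and the path $5\to32\to221$ survives too. Thus $B\cong FQ_n$. For $n=4$ and $p\geq5$ the ideal $Fx_\emptyset$ is a simple block, so (i) follows.

For (ii), let $e=e_{31}$. The Cartan matrix shows that $e\Rad(A)e=Fx_\emptyset$, and that $eAe_\mu$ or $e_\mu Ae$ vanishes for every other vertex $\mu$. As $x_\emptyset^2=0$, we get $e\Rad^2(A)e=0$, which gives the loop.
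\end{proof}

\section{The Representation Type of the Descent Algebra of Type $\E_8$}\label{S:E8}

\begin{theorem}\label{T:E8}
The algebra $\Des_F(\E_8)$ is wild in every characteristic.
\end{theorem}
\begin{proof}
Number the diagram so that $1,3,4,5,6,7,8$ form a chain and $2$ is joined to $4$. Consider the four subsets
\[S\setminus\{2,4\},\qquad S\setminus\{2,6\},\qquad S\setminus\{5,6\},\qquad S\setminus\{5,8\}\]
of type $\A_4\times\A_2$. The subsets $S\setminus\{2\}$, $S\setminus\{6\}$ and $S\setminus\{5\}$ have types $\A_7$, $\D_5\times\A_2$ and $\A_4\times\A_3$. Their longest elements exchange $4$ with $6$, $2$ with $5$, and $6$ with $8$, respectively. So the four subsets are conjugate.

We have $-1\in W$. By Proposition \ref{P:arrows}, the Ext-quiver has three parallel arrows (possibly loops) if $p\neq2$, and eight loops at one vertex if $p=2$. In both cases the separated quiver contains a triple edge, and Theorem \ref{T:separated} applies.
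\end{proof}

\section{The Representation Type of Some Tensor Products}\label{S:tensor}

\subsection{Wild products}

\begin{lemma}\label{L:wild}
The algebra $A\otimes B$ is wild in each of the following cases.
\begin{enumerate}[(i)]
\item $Q_A$ has two parallel arrows, possibly loops, and $B$ is not semisimple.
\item A vertex of $Q_A$ carries a loop and meets a further arrow, and $Q_B$ has a loop.
\item $Q_A$ has distinct vertices $1,2,3$ with an arrow $1\to2$, a loop at $2$, and an arrow $i\to3$ for some $i\in\{1,2\}$, and $B$ is not semisimple.
\item $Q_A$ contains the quiver of $\sL$, and $Q_B$ contains that of $\sT_3$ or $\sV$.
\item $A=A_1\otimes A_2$, where both $Q_{A_i}$ have an arrow which is not a loop, and $Q_B$ contains the quiver of $\sN$, $\sT_3$ or $\sV$.
\end{enumerate}
\end{lemma}
\begin{proof}
We apply Theorem \ref{T:separated}. In (i) and (ii), the separated quiver has a double edge meeting a further edge, so (G1) holds.

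(iii) By (ii) we may assume that $Q_B$ has an arrow $a\to b$ with $a\neq b$. The vertex $(2b)'$ is adjacent to $1b$, $2b$ and $2a$. Two of these are not leaves, since $2a$ is adjacent to $(2a)'$ and $ib$ to $(3b)'$. The same component contains the branch vertex $ia$, with neighbours $(2a)'$, $(3a)'$ and $(ib)'$. So (G2) holds.

(iv) Suppose that $Q_B$ contains $1\to2\to3$. Then $a1$ is adjacent to $(a1)',(b1)',(a2)'$, and $a2$ is adjacent to $(a2)',(b2)',(a3)'$. Since $(b2)'$ is also adjacent to $b1$, (G2) holds. Suppose instead that $Q_B$ contains $1\leftarrow2\to3$. Then $a2$ has the four neighbours $(a1)',(a2)',(a3)',(b2)'$, and $(a1)'$ is also adjacent to $a1$. So (G1) holds.

(v) Denote both given arrows by $0\to1$. Every arrow $k\to l$ of $Q_B$, loop or not, produces the hexagon
\[10k,\quad(11k)',\quad01k,\quad(01l)',\quad00l,\quad(10l)'.\]
We can choose $k\to l$ so that some arrow starts at $l$, or a second arrow starts at $k$. This gives a further edge at $00l$ or at $10k$, so (G1) holds.
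\end{proof}

\begin{lemma}\label{L:Q5}
If $B$ is not semisimple, then $FQ_5\otimes B$ is wild.
\end{lemma}
\begin{proof}
The algebra $B$ maps onto $\sT_2$ or $\sN$. By Corollary \ref{C:cover} we may assume that $B=\sT_2$, so that modules are morphisms of representations of $Q_5$.

Let $\Delta$ be obtained from $Q_5$ by adding vertices $u,v$ and arrows $u\to32$ and $v\to41$. By (G2), $F\Delta$ is wild. Let $P_{32}$ and $P_{41}$ be the projective $FQ_5$-modules at the indicated vertices. For a representation $Y$ of $\Delta$, the two new arrows determine a morphism
\[(P_{32}\otimes Y_u)\oplus(P_{41}\otimes Y_v)\longrightarrow Y|_{Q_5}.\]
This construction is an exact functor. It is fully faithful, because $P_{32}$ and $P_{41}$ have disjoint supports and only scalar endomorphisms. Hence $FQ_5\otimes\sT_2$ is wild.
\end{proof}

\subsection{Products of finite type}

\begin{lemma}\label{L:finite}
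Let $H$ be any of $\sT_3,\sV,\sV^{\mathrm{op}}$. The algebras
\[\sN\otimes H,\qquad\sT_2\otimes H,\qquad\sT_2\otimes\sT_2,\qquad\sT_2\otimes\sN,\qquad\sT_2\otimes\sL\]
have finite type.
\end{lemma}
\begin{proof}
The first case is \cite[Proposition 13.1(iv)]{GLS}; see also \cite[Theorem 3]{Wa}. The second follows by Corollary \ref{C:cover}. Since $\sT_2$ and $\sN$ are quotients of $\sL$, it remains to treat $\sT_2\otimes\sL$. For this we use Theorem \ref{T:AR}.

The separated quiver of $\sL$ shows that $\sL$ has five indecomposable modules. They are the simple modules $s$ and $t$ at $a$ and $b$, the projective cover $z$ of $s$, whose radical is $s\oplus t$, and the quotients $u=z/t$ and $v=z/s$. The almost split sequences are
\[0\to t\to z\to u\to0,\qquad0\to s\to z\to v\to0,\qquad0\to z\to u\oplus v\to s\to0.\]
The algebra defined by these six irreducible maps and three mesh relations has dimension $20$, as has $\Gamma$. In both, the spaces of morphisms starting at $s,t,z,u,v$ have dimensions $3,3,6,4,4$. So this is a presentation of $\Gamma$, up to passing to the opposite algebra.

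Give the two arrows ending at $s$ degree one and the others degree zero. The resulting covering $R$ has vertices $s_i,t_i,z_i,u_i,v_i$ for $i\in\Z$, and arrows
\[s_i\to z_i\leftarrow t_i,\qquad z_i\to u_i\to s_{i+1},\qquad z_i\to v_i\to s_{i+1}.\]
The squares commute, and the paths $t_i\to z_i\to u_i$ and $s_i\to z_i\to v_i$ are zero. Let $R_n$ be the convex subcategory formed by $s_n$ and the vertices with $0\leq i<n$. The radical of each of its indecomposable projective modules is indecomposable or zero. Every finite-dimensional $R$-module is a shift of an $R_n$-module for some $n$.

Use the names of the vertices for the coordinates of a vector, extended by zero outside $R_n$. Expanding shows that the Tits form satisfies
\[2q=\sum_{i\in\Z}f(s_i,t_i,z_i,u_i,v_i,s_{i+1}),\]
where, with $w=u+v-z$,
\[f(s,t,z,u,v,s')=(s+w-u)^2+(t+w-v)^2+t^2+u^2+v^2+s'^2-2s'w.\]
Let all six arguments be non-negative. If $w\leq0$, then each term is non-negative, and $f=0$ only if all arguments vanish. If $w>0$, then
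\[f\geq\tfrac12(s+w)^2+\tfrac12(t+w)^2+s'^2-2s'w\geq\tfrac12s^2+(s'-w)^2.\]
Therefore $f\geq0$ always. Moreover, $f>0$ if $s>0$, and also if $s'=0$ and some other argument is non-zero.

Considering the largest index in the support of a non-zero vector $x\geq0$, we get $q(x)>0$. By Theorem \ref{T:Bongartz}, each $R_n$ has finite type and its indecomposable modules satisfy $2q=2$. As $f$ takes integer values, such a module is non-zero at no more than two vertices $s_i$. Its support is connected, so it involves at most three consecutive indices. Hence $R$ is locally representation-finite, and $\Gamma$ has finite type by Theorem \ref{T:cover}(i).
\end{proof}

\subsection{Tame products}

\begin{lemma}\label{L:tame}
Let $\Lambda$ be $\sT_2^{\otimes3}$, or $H\otimes H'$ with $H,H'\in\{\sT_3,\sV,\sV^{\mathrm{op}}\}$. Then $\Lambda$ is derived tubular, so it has finite type or is tame of polynomial growth. Moreover,
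\begin{enumerate}[(i)]
\item $\sT_2^{\otimes3}$ and $\sT_3\otimes\sT_3$ are tame and domestic,
\item $\sT_3\otimes\sV$ and $\sV\otimes\sV$ are tame and not domestic.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Theorem B and Appendix A]{KLM}, for a tubular weight type $(a,b,c)$ the algebra $\sT_{a-1}\otimes\sT_{b-1}\otimes\sT_{c-1}$ is derived equivalent to the weighted projective line of that type. We apply this to $(3,3,3)$ and $(2,4,4)$. The algebras $\sT_3,\sV,\sV^{\mathrm{op}}$ are derived equivalent, and tensor products preserve derived equivalence \cite{Ric}. Together with Theorem \ref{T:tubular}(iv), this proves the first assertion.

Next we claim that, if $0\neq r\geq0$ and $\chi(r)=0$, then a positive multiple of $r$ is the dimension vector of infinitely many indecomposable modules over $\Lambda=H\otimes H'$. Let $E$ be one of the objects given by Theorem \ref{T:tubular}(ii), and let $P_j$ be an indecomposable projective module. Then $P_j$ is exceptional, and
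\[\sum_i(-1)^i\dim\Hom(P_j,E[i])\]
is a positive multiple of $r_j\geq0$. By Theorem \ref{T:tubular}(iii), the sum has at most one non-zero term. So $E$ has cohomology in even degrees only. Since $\Lambda$ has global dimension two, such a complex is the direct sum of its shifted cohomology modules. Being indecomposable, $E$ is an even shift of a module, and the claim follows.

Write a vector for $H\otimes H'$ as a triple $(x_1,x_2,x_3)$ of vectors for $H'$. Then
\[\chi(x_1,x_2,x_3)=\sum_i\langle x_i,x_i\rangle_{H'}-\sum_{i\to j\text{ in }Q_H}\langle x_i,x_j\rangle_{H'}.\]
Substitution shows that $\chi$ vanishes on the following vectors, where $121$ means $(1,2,1)$ and so on:
\[
\begin{array}{c|l}
\sT_3\otimes\sT_3&(011,121,110)\\
\sT_3\otimes\sV&(111,121,010),\quad(101,222,121)\\
\sV\otimes\sV&(111,101,111),\quad(010,121,010).
\end{array}
\]
By the claim, these three algebras have infinite type. So has $\sT_2^{\otimes3}$, since deleting its source and sink leaves a path algebra of type $\widetilde\A_5$. Thus all four are tame.

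For a domestic algebra, the dimension vectors of infinitely many indecomposable modules of the same dimension can only be shared along finitely many rays, namely those of the defining bimodules. For the algebras in (ii), the claim applies to every non-negative combination of two linearly independent vectors, and so to infinitely many rays. This proves (ii).

For the algebras in (i), the projective module $P$ at the unique source $\alpha$ is also the injective module at the unique sink $\omega$. Since $\chi$ is semidefinite, every $r\in\chi^{-1}(0)$ satisfies
\[0=\langle[P],r\rangle+\langle r,[P]\rangle=r_\alpha+r_\omega.\]
If $r\geq0$, it follows that $\langle[P],r\rangle=r_\alpha=0$. By Theorem \ref{T:tubular}(i), all non-negative vectors in $\chi^{-1}(0)$ are therefore proportional. However, the Euler form of a tubular algebra vanishes on two linearly independent non-negative vectors \cite[\S5.1]{Rin}, and the Euler form of a convex subcategory is the restriction of $\chi$. So there is no tubular convex subcategory, and (i) follows from Theorem \ref{T:tubular}(iv).
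\end{proof}

\section{The Representation Type of the Descent Algebras of Reducible Groups}\label{S:reducible}

We can now prove the theorem stated in the introduction. We use \eqref{Eq:tensor} throughout, and begin with characteristic two.

\begin{lemma}\label{L:p2}
Let $p=2$ and let $W$ have at least two components. Then $\Des_F(W)$ is tame and domestic if $W=\A_1\times\A_1$, and wild otherwise.
\end{lemma}
\begin{proof}
By Theorems \ref{T:EL} and \ref{T:E8}, we may assume that all components have rank at most two. By Lemma \ref{L:dihedral}, each of their Ext-quivers has a loop. If one component is dihedral, then Lemma \ref{L:wild}(ii) applies. Otherwise $\Des_F(W)\cong\sN^{\otimes k}$. This algebra is tame and domestic for $k=2$, and wild for $k\geq3$ by Lemma \ref{L:wild}(i).
\end{proof}

For the next three lemmas, suppose that $p\neq2$ and that $W=W^\circ$ has $k\geq2$ components. By Theorems \ref{T:EL} and \ref{T:E8} and Lemmas \ref{L:dihedral}--\ref{L:typeA}, no component has a semisimple descent algebra. For the four classes, the non-simple blocks are as follows:
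\begin{equation}\label{Eq:blocks}
\begin{array}{c|l}
\cT&\sT_2\\
\cN&\text{$\sN$, together with $\sT_2$ in the case of $\B_3$}\\
\cL&\sL\\
\cP&\text{$\sT_3$ for $\A_3$;\quad $\sV$ and $\sV^{\mathrm{op}}$ for $\B_4$.}
\end{array}
\end{equation}

\begin{lemma}\label{L:outside}
If some component lies in none of $\cT,\cN,\cL,\cP$, then $\Des_F(W)$ is wild.
\end{lemma}
\begin{proof}
We may assume that the descent algebra of this component is not wild. Theorems \ref{T:EL} and \ref{T:E8} leave three possibilities. For $\HH_3$, $\D_4$ and $\FF_4$, use Corollary \ref{C:double} and Lemma \ref{L:wild}(i). For $\A_3$ and $\B_4$ with $p=3$, use Lemmas \ref{L:typeA}(ii), \ref{L:typeB}(ii) and \ref{L:wild}(iii). For $\A_4$ with $p\geq5$, use Lemmas \ref{L:typeA}(i) and \ref{L:Q5}.
\end{proof}

\begin{lemma}\label{L:two}
If $k=2$ and both components lie in the four classes, the type of $\Des_F(W)$ is given by the following table.
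\[
\begin{array}{c|cccc}
&\cT&\cN&\cL&\cP\\\hline
\cT&\text{finite}&\text{finite}&\text{finite}&\text{finite}\\
\cN&&\text{tame}&\text{wild}&\text{finite}\\
\cL&&&\text{wild}&\text{wild}\\
\cP&&&&\text{tame}
\end{array}
\]
The tame algebras have polynomial growth. The non-domestic ones are those of $\A_3\times\B_4$ and $\B_4\times\B_4$.
\end{lemma}
\begin{proof}
The blocks of a tensor product are the tensor products of the blocks, so we can use \eqref{Eq:blocks}. The finite entries follow from Lemma \ref{L:finite}. The classes $\cN\cL$ and $\cL\cL$ are wild by Lemma \ref{L:wild}(ii), and $\cL\cP$ is wild by Lemma \ref{L:wild}(iv). In class $\cN\cN$, the only block of infinite type is the domestic algebra $\sN\otimes\sN$.

In class $\cP\cP$, each block is a path algebra of Dynkin type or one of the algebras $H\otimes H'$ in Lemma \ref{L:tame}. For $\A_3\times\A_3$, the only block of infinite type is $\sT_3\otimes\sT_3$. The other two groups have a block $\sT_3\otimes\sV$ or $\sV\otimes\sV$. Lemma \ref{L:tame} gives the remaining assertions.
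\end{proof}

\begin{lemma}\label{L:three}
If $k\geq3$, then $\Des_F(W)$ is tame and domestic in class $\cT\cT\cT$, and wild otherwise.
\end{lemma}
\begin{proof}
By Lemma \ref{L:outside}, we may assume that all components lie in the four classes. If two of them lie in $\cN\cup\cL$, the Ext-quiver for their product has two loops at one vertex, and Lemma \ref{L:wild}(i) applies.

Suppose that exactly one component lies in $\cN\cup\cL$, or that none does but some component lies in $\cP$. Let $B$ be the descent algebra of that component. The other components lie in $\cT\cup\cP$, so Lemma \ref{L:wild}(v) applies.

Finally, suppose that all components lie in $\cT$. For $k=3$, the only block of infinite type is $\sT_2^{\otimes3}$, and we use Lemma \ref{L:tame}(i). For $k\geq4$, apply Lemma \ref{L:wild}(v) with $B=\sT_2\otimes\sT_2$, whose quiver contains that of $\sV$.
\end{proof}

\begin{proof}[Proof of the main theorem]
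For trivial $W$ the algebra is $F$. For irreducible $W$, use Theorems \ref{T:EL} and \ref{T:E8}. The remaining cases with $p=2$ are given by Lemma \ref{L:p2}. For $p\neq2$, Lemma \ref{L:dihedral} and \eqref{Eq:tensor} show that $\Des_F(W)$ is a direct product of copies of $\Des_F(W^\circ)$. So we may assume that $W=W^\circ$, and Lemmas \ref{L:outside}, \ref{L:two} and \ref{L:three} complete the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ASS} I. Assem, D. Simson and A. Skowro\'nski, Elements of the Representation Theory of Associative Algebras, Vol. 1, Cambridge University Press, 2006.
\bibitem{AS} I. Assem and A. Skowro\'nski, Algebras with cycle-finite derived categories, Math. Ann. 280 (1988), 441--463.
\bibitem{APW} M. D. Atkinson, G. Pfeiffer and S. J. van Willigenburg, The $p$-modular descent algebras, Algebr. Represent. Theory 5 (2002), 101--113.
\bibitem{AR} M. Auslander and I. Reiten, On the representation type of triangular matrix rings, J. London Math. Soc. (2) 12 (1976), 371--382.
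\bibitem{ARS} M. Auslander, I. Reiten and S. O. Smal\o, Representation Theory of Artin Algebras, Cambridge University Press, 1995.
\bibitem{Bi} T. P. Bidigare, Hyperplane Arrangement Face Algebras and Their Associated Markov Chains, Ph.D. thesis, University of Michigan, 1997.
\bibitem{Bo} K. Bongartz, Algebras and quadratic forms, J. London Math. Soc. (2) 28 (1983), 461--469.
\bibitem{BP} C. Bonnaf\'e and G. Pfeiffer, Around Solomon's descent algebras, Algebr. Represent. Theory 11 (2008), 577--602.
\bibitem{Ch} S. Chen, Representation type and Schurian finiteness of Tits algebras, arXiv:2610.16214.
\bibitem{DS} P. Dowbor and A. Skowro\'nski, On Galois coverings of tame algebras, Arch. Math. 44 (1985), 522--529.
\bibitem{Dr} Ju. A. Drozd, Tame and wild matrix problems, Lecture Notes in Math. 832, Springer, 1980, 242--258.
\bibitem{EL1} K. Erdmann and K. J. Lim, The representation type of the descent algebras of type $\A$, Sci. China Math. 68 (2025), 2827--2846.
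\bibitem{EL2} K. Erdmann and K. J. Lim, The representation type of the descent algebras, arXiv:2604.21619.
\bibitem{Ga} P. Gabriel, The universal cover of a representation-finite algebra, Lecture Notes in Math. 903, Springer, 1981, 68--105.
\bibitem{GR} A. M. Garsia and C. Reutenauer, A decomposition of Solomon's descent algebra, Adv. Math. 77 (1989), 189--262.
\bibitem{GL} W. Geigle and H. Lenzing, A class of weighted projective curves arising in representation theory of finite dimensional algebras, Lecture Notes in Math. 1273, Springer, 1987, 265--297.
\bibitem{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, Quivers with relations for symmetrizable Cartan matrices I: Foundations, Invent. Math. 209 (2017), 61--158.
\bibitem{KLM} D. Kussin, H. Lenzing and H. Meltzer, Triangle singularities, ADE-chains, and weighted projective lines, Adv. Math. 237 (2013), 194--251.
\bibitem{LM} H. Lenzing and H. Meltzer, Sheaves on a weighted projective line of genus one, and representations of a tubular algebra, CMS Conf. Proc. 14 (1993), 313--337.
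\bibitem{Le} Z. Leszczy\'nski, On the representation type of tensor product algebras, Fund. Math. 144 (1994), 143--161.
\bibitem{LS1} Z. Leszczy\'nski and A. Skowro\'nski, Tame triangular matrix algebras, Colloq. Math. 86 (2000), 259--303.
\bibitem{LS2} Z. Leszczy\'nski and A. Skowro\'nski, Tame tensor products of algebras, Colloq. Math. 98 (2003), 125--145.
\bibitem{MPS} P. Malicki, J. A. de la Pe\~na and A. Skowro\'nski, Cycle-finite module categories, arXiv:1203.3397.
\bibitem{Pf} G. Pfeiffer, Quiver presentations for descent algebras of exceptional type, arXiv:0810.2743.
\bibitem{Ric} J. Rickard, Derived equivalences as derived functors, J. London Math. Soc. (2) 43 (1991), 37--48.
\bibitem{Rin} C. M. Ringel, Tame Algebras and Integral Quadratic Forms, Lecture Notes in Math. 1099, Springer, 1984.
\bibitem{Sa} F. V. Saliola, On the quiver of the descent algebra, J. Algebra 320 (2008), 3866--3894.
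\bibitem{Sc} M. Schocker, The descent algebra of the symmetric group, Fields Inst. Commun. 40, Amer. Math. Soc., 2004, 145--161.
\bibitem{Sk} A. Skowro\'nski, Cycle-finite algebras, J. Pure Appl. Algebra 103 (1995), 105--116.
\bibitem{So} L. Solomon, A Mackey formula in the group ring of a Coxeter group, J. Algebra 41 (1976), 255--268.
\bibitem{Wa} Q. Wang, Representation-finite tensor product algebras, arXiv:2407.11363.
\end{thebibliography}
\end{document}
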